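\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\newcommand{\X}{\mathcal X}
\newcommand{\T}{\mathcal T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bb}{\mathbf b}
\newcommand{\cc}{\mathbf c}
\newcommand{\lev}{\mathrm l}

\title{A Short Proof of Minimax Regret for Online Wavelet Regression over Besov Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liautaud, Gaillard and Wintenberger proved that learning each wavelet coefficient with its own parameter-free rule gives minimax regret against every Besov space $B^s_{pq}$ with $s>d/p$. Their proof goes through a best-term approximation of the comparator. We prove the same theorem, for the same algorithm, without this construction. One application of H\"older's inequality shows that a resolution level costs $T^{1-1/r}$ times the $\ell^r$ norm of its coefficients, for all $r\ge2$ at once. Taking $r=2$ or $r=p$ leaves only geometric series to sum. The argument also removes a logarithmic factor when $p<q$, and gives the exact power of the logarithm at $s=d/2$. Combined with a stopping rule on dyadic cubes, it yields the rates for exp-concave losses and a corrected form of the locally adaptive bounds.
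\end{abstract}

\section{Introduction}

In online regression, a learner sees an input $x_t\in\X$ at each round $t=1,\dots,T$, announces a value $\hat f_t(x_t)$, and pays $\ell_t(\hat f_t(x_t))$ for a convex loss $\ell_t$. Inputs and losses are arbitrary. The learner is judged by its \emph{regret} against a function $f$,
\[
R_T(f):=\sum_{t=1}^T\ell_t(\hat f_t(x_t))-\sum_{t=1}^T\ell_t(f(x_t)).
\]
The main theorem of Liautaud, Gaillard and Wintenberger \cite[Theorem~1]{LGW} says that one wavelet algorithm has regret of order $\|f\|_{B^s_{pq}}\max\{\sqrt T,T^{1-s/d}\}$, up to logarithms, whenever $s>d/p$. These are the minimax rates of Rakhlin and Sridharan \cite{RS}. We give a short proof of this theorem (Theorem~\ref{thm:main}). The whole proof is Appendix~\ref{app:main}, and it relies on no outside result. Section~\ref{sec:local} and the other appendices contain complements.

\paragraph{Nonlinear approximation, and how to avoid it.}
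The difficulty lies at the fine levels, which have more coefficients than there are rounds. When $p<\infty$, a few of these coefficients can be too large to discard. The proof in \cite[Appendix~A]{LGW}, the only one we know of, therefore builds an oracle. It reweights the fine coefficients, ranks them across levels and keeps the largest. It then bounds the regret against the linear and nonlinear parts of this oracle separately, estimates the oracle's uniform error, and tunes a cut-off level and a number of retained terms.

We compare each learned coefficient with the true one. A coefficient whose gradients have total mass $\nu$ costs $\min\{\nu,\sqrt\nu\}$ times its size, and the masses on one level add up to at most $T$. H\"older's inequality then bounds the cost of the level with no reference to the number of its coefficients. Hence no coefficients have to be ranked or selected. Table~\ref{tab:rates} compares the resulting bounds.

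\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.3}
\caption{Rates delivered by the two proofs, leaving out the constants $C_1,C_2$ of the update rule.}
\label{tab:rates}
\begin{tabular}{@{}lll@{}}
\toprule
\textbf{Regime} ($s>d/p$)&\textbf{Proof in \cite{LGW}}&\textbf{This work}\\
\midrule
$s>d/2$ (includes $p\le2$)&$\sqrt T\,(\log T)^{(1/p-1/q)_+}$&$\sqrt T$\\
$s=d/2$&$\sqrt T\,\log T$&$\sqrt T\,(\log T)^{1-1/q}$\\
$s<d/2$&$T^{1-s/d}(\log T)^{(1/p-1/q)_+}$&$T^{1-s/d}$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Multiscale online learning.}
Explicit chaining algorithms for this problem go back to Gaillard and Gerchinovitz \cite{GG}. Zhang, Cutkosky and Paschalidis \cite{ZCP} run parameter-free learners on the coordinates of a wavelet dictionary. The closest ancestors of our argument are the level-by-level estimates in \cite{LGWa}, for H\"older functions, and in the linear part of the proof in \cite{LGW}. They correspond to the case $r=2$ of our Lemma~\ref{lem:level}. We also use the fact that a parameter-free learner has no regret against its starting point. This fact is exploited by Cutkosky \cite{C}, and in \cite{LGW} for the coefficients outside the oracle. The exponent $1-1/p$ appears in Vovk's work on Banach spaces \cite{V}. What we add is that the coordinatewise algorithm obeys all the $\ell^r$ bounds simultaneously, so that the analysis may change $r$ from one level to the next. The sequel \cite{LGWb} to \cite{LGW} addresses a different question, the risk under i.i.d.\ sampling.

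\paragraph{Local adaptivity.}
Competing with the prunings of a tree is the approach of \cite{KC,LGWa,LGW}. In Section~\ref{sec:local} we keep the aggregation scheme of \cite{LGW}. Its analysis there refines each leaf uniformly. We refine by a stopping rule instead, a classical device of Birman and Solomyak \cite{BS} and of tree approximation \cite{CDDD}.

\paragraph{Context and notation.}
We take $\X=[0,1]^d$. The losses are convex and $G$-Lipschitz, and $\ell_t'$ denotes a subgradient. We write $u_+=\max\{u,0\}$ and $\sigma=s-d/p$. For $v\in\R^m$ and $1\le p,r\le\infty$, recall that
\begin{equation}\label{eq:norms}
\|v\|_r\le m^{(1/r-1/p)_+}\|v\|_p.
\end{equation}

\section{Background on wavelets and Besov norms}

Fix an orthonormal $S$-regular wavelet basis of $L^2(\X)$, as in \cite{LGW}. From any starting level $j_0\ge0$, a function expands as
\begin{equation}\label{eq:expansion}
f=\sum_{k\in\bar\Lambda_{j_0}}\alpha_{j_0,k}\phi_{j_0,k}+\sum_{j\ge j_0}\sum_{k\in\Lambda_j}\beta_{j,k}\psi_{j,k}.
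\end{equation}

\paragraph{Properties of the basis.}
Theorem~\ref{thm:main} uses only two of the standing hypotheses of \cite{LGW}. There are constants $\lambda,M\ge1$ such that, for all $j\ge0$ and $x\in\X$,
\begin{gather}
|\bar\Lambda_j|\le\lambda2^{jd},\qquad|\Lambda_j|\le\lambda2^{jd},\tag{W1}\label{W1}\\
\sum_k|\phi_{j,k}(x)|\le M2^{jd/2},\qquad\sum_k|\psi_{j,k}(x)|\le M2^{jd/2}.\tag{W2}\label{W2}
\end{gather}

\paragraph{Besov spaces.}
Let $\bb_j:=(2^{jd/2}\beta_{j,k})_{k\in\Lambda_j}$ and $\boldsymbol\alpha_0:=(\alpha_{0,k})_k$. The wavelet definition of the Besov norm, which is the one adopted in \cite{LGW}, reads
\begin{equation}\label{eq:besov}
\|f\|_{B^s_{pq}}:=\|\boldsymbol\alpha_0\|_p+\|(a_j)_{j\ge0}\|_q,\qquad a_j:=2^{j\sigma}\|\bb_j\|_p.
\end{equation}
By \eqref{W2},
\begin{equation}\label{eq:sup}
\sup_x\Big|\sum_k\beta_{j,k}\psi_{j,k}(x)\Big|\le M\|\bb_j\|_\infty\le M2^{-j\sigma}\|f\|_{B^s_{pq}}.
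\end{equation}
So the series \eqref{eq:expansion} converges uniformly when $\sigma>0$. As usual, we identify $f$ with its sum.

\section{Parameter-free learning of wavelet coefficients}

\subsection{Algorithm: one learner per coefficient}

Algorithm~1 of \cite{LGW} has a starting level $j_0$ and a finest level $J$. It predicts with
\[
\hat f_t=\sum_{k\in\bar\Lambda_{j_0}}\alpha_{j_0,k,t}\phi_{j_0,k}+\sum_{j=j_0}^J\sum_{k\in\Lambda_j}\beta_{j,k,t}\psi_{j,k}.
\]
After round $t$, the coefficient of each basis function $u$ receives the gradient $g_t=\ell_t'(\hat f_t(x_t))\,u(x_t)$ and is updated by its own copy of a one-dimensional rule. Rounds with $u(x_t)=0$ are skipped; they contribute nothing to the sums below. By \eqref{W2}, gradients on level $j$ are bounded by $H=GM2^{jd/2}$.

\begin{assumption}[{\cite[Assumption~1]{LGW}}]\label{ass:pf}
There are $C_1,C_2>0$ such that the iterates $(c_t)$ of the rule, fed with at most $T$ gradients $g_t\in[-H,H]$, satisfy
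\[
\sum_tg_t(c_t-c)\le|c-c_1|\Big(C_1\sqrt{\textstyle\sum_tg_t^2}+C_2H\Big)\qquad\text{for all }c\in\R.
\]
\end{assumption}

\subsection{Regret analysis}

\begin{theorem}[Regret over Besov spaces]\label{thm:main}
Let $T\ge1$, $1\le p,q\le\infty$, $s-d/p>\varepsilon>0$ and $S>s$. Run Algorithm~1 under Assumption~\ref{ass:pf}, with all coefficients started at $0$, with $j_0=0$, and with any $J\ge J_\varepsilon:=\lceil\frac S{d\varepsilon}\log_2T\rceil$. Then every $f\in B^s_{pq}(\X)$ satisfies
\[
R_T(f)\le C\,G\,\|f\|_{B^s_{pq}}
\begin{cases}
\sqrt T&\text{if }s>d/2,\\
\sqrt T\,(1+\log_2T)^{1-1/q}&\text{if }s=d/2,\\
T^{1-s/d}&\text{if }s<d/2,
\end{cases}
\]
where $C=c(s,p,d)\,M\sqrt\lambda\,\max\{1,C_1+C_2\}$.
\end{theorem}

The proof is in Appendix~\ref{app:main}.

\paragraph{Relation to the original statement.}
The case $p<2$, listed separately in \cite{LGW}, belongs to our first line because then $s>d/p>d/2$. At $s=d/2$ the statement in \cite{LGW} displays $\sqrt T$, under the convention that logarithms may be absorbed in the constant. Its proof gives $\sqrt T\log T$ there. Our bound is at least as strong, and Appendix~\ref{app:examples} shows that no algorithm can lower the exponent $1-1/q$.

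\paragraph{Concrete update rules.}
Rules such as those of \cite{CO,MK} satisfy Assumption~\ref{ass:pf} up to an additive term $\delta H$. Here $\delta>0$ is chosen by the user, and $C_1,C_2$ are logarithmic in $T$, $|c-c_1|$ and $1/\delta$. Our proof invokes the assumption once per coefficient, so this term adds $O(\delta G2^{3Jd/2})$ to the regret. For $J=J_\varepsilon$, a suitable negative power of $T$ for $\delta$ makes it negligible.

\section{Local regularity and exp-concave losses}\label{sec:local}

\subsection{Algorithm: aggregation over a dyadic tree}

We now recall Algorithm~2 of \cite{LGW}. Let $\T$ be the tree of dyadic cubes of levels $0,\dots,J$, with $J\ge1$. A node $n$ has a cube $\X_n$, a level $\lev(n)$ and a set of rounds $T_n=\{t:x_t\in\X_n\}$. A \emph{pruning} is a rooted subtree $\T'$ whose leaves $\mathcal L(\T')$ partition $\X$.

In this section the wavelets have compact support. Enlarging $\lambda$ if necessary, we may assume the following.
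\begin{itemize}
\item[(W3)] A cube of level $j$ meets the supports of at most $\lambda$ basis functions of level $j$, and each such support meets at most $\lambda$ cubes of level $j$.
\end{itemize}
For $j\ge\lev(n)$, let $\bb_{j,n}$ be the restriction of $\bb_j$ to the wavelets whose support meets $\X_n$. It has at most $\lambda2^{(j-\lev(n))d}$ entries.

\paragraph{Local experts.}
A bound $B>0$ is given. An expert at node $n$ runs Algorithm~1 on the rounds $T_n$, from level $j_0=\lev(n)$ to level $J$. Its detail coefficients start at $0$. Each of its normalized scaling coefficients $2^{j_0d/2}\alpha_{j_0,k,1}$ starts at a multiple of $BT^{-1/2}$ in $[-\sqrt\lambda B,\sqrt\lambda B]$. The set $\mathcal E$ has one expert for each node and each such initialization, so $\log|\mathcal E|=O(J+\log T)$.

\paragraph{Aggregation.}
At round $t$, an expert $e$ at node $n$ is \emph{awake} if $x_t\in\X_n$. In that case, $y_{e,t}$ denotes its prediction clipped to $[-B,B]$. The algorithm holds a probability vector $\mathbf w_t$ on $\mathcal E$ and predicts the $\mathbf w_t$-weighted mean $\hat y_t$ of the awake experts. It sets $y_{e,t}=\hat y_t$ for the other experts, and updates $\mathbf w_t$ with the gradient $\nabla_{e,t}=\ell_t'(\hat y_t)\,y_{e,t}$.

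\begin{assumption}[{\cite[Assumption~2]{LGW}}]\label{ass:agg}
For every $e\in\mathcal E$, the numbers $\Delta_{e,t}=\nabla_t^\top\mathbf w_t-\nabla_{e,t}$ satisfy
\[
\sum_t\Delta_{e,t}\le C_3\sqrt{\log|\mathcal E|\textstyle\sum_t\Delta_{e,t}^2}+C_4GB.
\]
\end{assumption}

\subsection{Regret guarantees under local smoothness}

Given an exponent $s_n\ge s$ at a node $n$, put $\sigma_n=s_n-d/p$ and
\begin{equation}\label{eq:localnorm}
\|f\|_{s_n}:=2^{\lev(n)d/p}\sup_{j\ge\lev(n)}2^{j\sigma_n}\|\bb_{j,n}\|_p,\qquad A_n:=2^{-\lev(n)s_n}\|f\|_{s_n}.
\end{equation}
The supremum is at most the norm \eqref{eq:besov} of the local coefficients with exponent $s_n$, whatever $q$ is. The prefactor normalizes the volume of $\X_n$ to one.

\begin{theorem}[Locally adaptive regret]\label{thm:local}
Let $1\le p,q\le\infty$, $s>d/p$, and $f\in B^s_{pq}(\X)$ with $\|f\|_\infty\le B$. Suppose that Assumptions~\ref{ass:pf} and~\ref{ass:agg} hold and that each loss has a minimizer in $[-B,B]$. Let $\T'$ be a pruning whose leaves carry exponents $s_n\ge s$ with $A_n<\infty$ and
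\begin{equation}\label{eq:depth}
2^{(J-\lev(n))\sigma_n}\ge|T_n|^{s_n/d}.
\end{equation}
Then Algorithm~2 satisfies
\[
R_T(f)\lesssim G\sum_{n\in\mathcal L(\T')}\Big(B\sqrt{|T_n|}+B\Big(\frac{A_n}B\Big)^{\frac d{2s_n}}\sqrt{|T_n|}\,\mathbf 1_{s_n\ge\frac d2}+A_n|T_n|^{1-\frac{s_n}d}\,\mathbf 1_{s_n<\frac d2}\Big).
\]
If the losses are $\eta$-exp-concave on $[-B,B]$, it also satisfies
\[
R_T(f)\lesssim G\sum_{n\in\mathcal L(\T')}\Big(B+B\Big(\frac{A_n}B\Big)^{\frac{2d}{2s_n+d}}|T_n|^{\frac d{2s_n+d}}\,\mathbf 1_{s_n\ge\frac d2}+A_n|T_n|^{1-\frac{s_n}d}\,\mathbf 1_{s_n<\frac d2}\Big).
\]
Here $\lesssim$ hides powers of $J+\log T$ and constants depending on $d,\sigma,\lambda,M,C_1,\dots,C_4$ and, in the second bound, on $\eta GB$.
\end{theorem}

The proof is in Appendix~\ref{app:local}.

\paragraph{Relation to the original statement.}
These are the bounds of \cite[Theorem~2]{LGW}. The hypothesis on minimizers is used in the proof there as well, and we have specified the initialization grid in normalized coefficients. We have also made two corrections: the volume factor in \eqref{eq:localnorm}, which equals $1$ when $p=\infty$, and the depth condition \eqref{eq:depth}. Appendix~\ref{app:examples} shows that the bounds are false if either is omitted.

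With $S$ and $\varepsilon$ as in Theorem~\ref{thm:main}, we have $s_n/\sigma_n\le s/\sigma<S/\varepsilon$. So \eqref{eq:depth} holds at every leaf with $\lev(n)\le J-J_\varepsilon$. In particular, neither correction affects the root pruning when $J=J_\varepsilon$. This gives the exp-concave rate $T^{d/(2s+d)}$ announced in \cite{LGW} for $s\ge d/2$, for all $p$ and $q$ with $s>d/p$.

\section*{Conclusion and perspectives}

The Besov rates follow from one inequality per level, because $T$ rounds supply only a bounded total gradient mass to that level, however many coefficients it has. The proof of Theorem~\ref{thm:main} uses neither orthogonality nor compact support. It therefore applies to any multiscale dictionary satisfying \eqref{W1} and \eqref{W2}, with the norm \eqref{eq:besov} computed from any expansion of $f$. We have not tried to optimize the logarithmic factors in Theorem~\ref{thm:local}.

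\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Let $\kappa=\max\{1,C_1+C_2\}$.

\begin{lemma}[Cost of one level]\label{lem:level}
Suppose that finitely many coefficients $\cc_t=(c_{k,t})_k$ are updated for $N\le T$ rounds under Assumption~\ref{ass:pf}, and that $\sum_k|g_{k,t}|\le H$ at every round. Then, for every vector $\cc$ and every $r\in[2,\infty]$,
\[
\sum_k\sum_{t=1}^Ng_{k,t}(c_{k,t}-c_k)\le\kappa H\,\|\cc-\cc_1\|_r\,N^{1-1/r}.
\]
\end{lemma}

\begin{proof}
Put $\nu_k=\sum_t|g_{k,t}|/H$, so that $\sum_k\nu_k\le N$. We claim that
\begin{equation}\label{eq:one}
\sum_tg_{k,t}(c_{k,t}-c_k)\le\kappa H\,|c_k-c_{k,1}|\,\min\{\nu_k,\sqrt{\nu_k}\}.
\end{equation}
If $\nu_k\ge1$, this follows from Assumption~\ref{ass:pf}, since $\sum_tg_{k,t}^2\le H^2\nu_k$ and $1\le\sqrt{\nu_k}$. If $\nu_k<1$, apply the assumption at the starting point to get $\sum_tg_{k,t}(c_{k,t}-c_{k,1})\le0$. The left side of \eqref{eq:one} is then at most $(c_{k,1}-c_k)\sum_tg_{k,t}\le H|c_k-c_{k,1}|\nu_k$.

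Since $\frac12\le1-\frac1r\le1$, we have $\min\{\nu_k,\sqrt{\nu_k}\}\le\nu_k^{1-1/r}$. Sum \eqref{eq:one} over $k$ and use H\"older's inequality:
\[
\sum_k|c_k-c_{k,1}|\,\nu_k^{1-1/r}\le\|\cc-\cc_1\|_r\Big(\sum_k\nu_k\Big)^{1-1/r}\le\|\cc-\cc_1\|_r\,N^{1-1/r}.\qedhere
\]
\end{proof}

\paragraph{Step 1: Splitting the regret by level.}
Write $F=\|f\|_{B^s_{pq}}$ and $D=\kappa GM\sqrt\lambda$. Let $f_J$ be the expansion \eqref{eq:expansion} of $f$ stopped after level $J$. The choice of $J$ gives $2^{-J\sigma}\le T^{-s/d}$. By \eqref{eq:sup} and the Lipschitz property,
\[
R_T(f)-R_T(f_J)\le GT\sum_{j>J}MF2^{-j\sigma}\le\frac{DF\,T^{1-s/d}}{2^\sigma-1}.
\]
By convexity, with $z_t=\ell_t'(\hat f_t(x_t))$,
\[
R_T(f_J)\le\sum_tz_t\big(\hat f_t(x_t)-f_J(x_t)\big)=\bar\rho+\sum_{j=0}^J\rho_j,\qquad
\rho_j:=\sum_{k,t}z_t\psi_{j,k}(x_t)(\beta_{j,k,t}-\beta_{j,k}),
\]
where $\bar\rho$ is the same sum for the scaling functions. By \eqref{W2}, Lemma~\ref{lem:level} applies to level $j$ with $H=GM2^{jd/2}$. Together with \eqref{eq:norms}, \eqref{W1} and \eqref{eq:besov}, it gives
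\begin{equation}\label{eq:level}
\rho_j\le\kappa GM\|\bb_j\|_r\,T^{1-1/r}\le D\,a_j\,2^{-j(s-d/\min\{p,r\})}\,T^{1-1/r}\qquad\text{for all }r\in[2,\infty].
\end{equation}
In the same way, $\bar\rho\le\kappa GM\|\boldsymbol\alpha_0\|_2\sqrt T\le DF\sqrt T$. Both $\bar\rho$ and the truncation error are within the claimed bound, so it remains to sum the $\rho_j$.

\paragraph{Step 2: Summing over the levels.}
Recall that $a_j\le F$. If $s>d/2$, take $r=2$ on every level. Since $s-d/\min\{p,2\}>0$, the series in \eqref{eq:level} is geometric and $\sum_j\rho_j\le c(s,p,d)DF\sqrt T$.

If $s\le d/2$, then $p>2$ because $s>d/p$. Take $r=2$ when $2^{jd}\le T$, and $r=p$ otherwise:
\[
\sum_{j=0}^J\rho_j\le D\sqrt T\sum_{j:\,2^{jd}\le T}a_j2^{j(d/2-s)}+D\,T^{1-1/p}\sum_{j:\,2^{jd}>T}a_j2^{-j\sigma}.
\]
The second term is at most $DF\,T^{1-s/d}/(1-2^{-\sigma})$. For $s<d/2$, the first term is at most $DF\,T^{1-s/d}/(1-2^{s-d/2})$. For $s=d/2$, the first sum has at most $1+\log_2T$ terms, so by \eqref{eq:norms} the first term is at most $DF\sqrt T(1+\log_2T)^{1-1/q}$. This proves Theorem~\ref{thm:main}.\qed

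\section{Proof of Theorem~\ref{thm:local}}\label{app:local}

Put $\gamma=\frac12$ for convex losses and $\gamma=0$ for exp-concave losses. For a node $m$, define
\[
R(m)=\sum_{t\in T_m}\big(\ell_t(\hat y_t)-\ell_t(f(x_t))\big),\qquad V_{m,r}=\sum_{\lev(m)\le j<J}\|\bb_{j,m}\|_r.
\]
Let $h=\sum_{j\ge J}\sum_k\beta_{j,k}\psi_{j,k}$. The quantity $R(m)$ is additive over partitions into cubes, so it suffices to bound $R(n)$ at each leaf of $\T'$.

\paragraph{Step 1: Regret on one cube.}
We show that, for every node $m$ and every $r\in[2,\infty]$,
\begin{equation}\label{eq:cube}
R(m)\lesssim G\Big(B|T_m|^\gamma+V_{m,r}|T_m|^{1-1/r}+\sum_{t\in T_m}|h(x_t)|\Big).
\end{equation}
We may assume $T_m\ne\emptyset$. Let $j_0=\lev(m)$. By (W3), the support of $\phi_{j_0,k}$ has volume at most $\lambda2^{-j_0d}$, so Cauchy--Schwarz gives $2^{j_0d/2}|\alpha_{j_0,k}|\le\sqrt\lambda B$. Hence some expert $e$ at $m$ starts with each normalized scaling coefficient within $BT^{-1/2}$ of that of $f$.

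Compare this expert with $f-h$ level by level, as in Appendix~\ref{app:main}. By Lemma~\ref{lem:level} with exponent $2$, its scaling level costs at most $\kappa GM\sqrt\lambda B$. By the same lemma with exponent $r$, its detail levels cost at most $\kappa GMV_{m,r}|T_m|^{1-1/r}$. Replacing $f-h$ by $f$ costs at most $G\sum_{t\in T_m}|h(x_t)|$. Clipping does not increase the expert's loss, since $\ell_t$ is convex with a minimizer in $[-B,B]$.

It remains to compare $\hat y_t$ with $y_{e,t}$, which is a standard computation \cite{GSE,HAK,LGW}. Since $\sum_{e'}w_{e',t}y_{e',t}=\hat y_t$, we have $\Delta_{e,t}=\ell_t'(\hat y_t)(\hat y_t-y_{e,t})$. This vanishes for $t\notin T_m$, and $|\Delta_{e,t}|\le2GB$. For convex losses, $\ell_t(\hat y_t)-\ell_t(y_{e,t})\le\Delta_{e,t}$, and Assumption~\ref{ass:agg} gives $\sum_t\Delta_{e,t}\lesssim GB\sqrt{|T_m|}$.

For exp-concave losses, let $\mu=\min\{\eta,1/(2GB)\}$. Concavity of $\exp(-\mu\ell_t)$ and the inequality $\log(1+u)\le u-u^2/4$ on $(-1,1]$ give
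\[
\ell_t(\hat y_t)-\ell_t(y_{e,t})\le\mu^{-1}\log(1+\mu\Delta_{e,t})\le\Delta_{e,t}-\tfrac\mu4\Delta_{e,t}^2.
\]
By Assumption~\ref{ass:agg} and $a\sqrt v-\mu v/4\le a^2/\mu$, the sum over $t$ is at most $C_3^2\log|\mathcal E|/\mu+C_4GB\lesssim GB$. This proves \eqref{eq:cube}.

\medskip
Now fix a leaf $n$, and write $l=\lev(n)$, $A=A_n$ and $N=|T_n|$. We may assume $N\ge1$. By \eqref{eq:localnorm},
\begin{equation}\label{eq:decay}
\|\bb_{j,n}\|_p\le A\,2^{-(j-l)\sigma_n}\qquad(j\ge l).
\end{equation}
With \eqref{W2} and \eqref{eq:depth}, this gives
\begin{equation}\label{eq:tail}
\sum_{t\in T_n}|h(x_t)|\le NMA\sum_{j\ge J}2^{-(j-l)\sigma_n}\lesssim AN^{1-s_n/d}.
\end{equation}

\paragraph{Step 2: Leaves with $s_n<d/2$.}
Take $r=d/s_n$, which lies in $(2,p)$. Then $d(1/r-1/p)=\sigma_n$, so \eqref{eq:norms} and \eqref{eq:decay} give $\|\bb_{j,n}\|_r\le\sqrt\lambda A$ on every level. Thus $V_{n,r}\le\sqrt\lambda JA$. By \eqref{eq:cube} and \eqref{eq:tail}, $R(n)\lesssim G(BN^\gamma+AN^{1-s_n/d})$, as required.

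\paragraph{Step 3: Leaves with $s_n\ge d/2$.}
Let $\mathcal D_i$ be the set of descendants of $n$ on level $l+i$. A wavelet of level $j\ge l+i$ meets at most $\lambda$ of their cubes. The triangle inequality in $\ell^p(\mathcal D_i)$ and \eqref{eq:norms} therefore give
\begin{equation}\label{eq:V}
\big\|(V_{m,2})_{m\in\mathcal D_i}\big\|_p\le\sum_{l+i\le j<J}\big(\lambda2^{(j-l-i)d}\big)^{(\frac12-\frac1p)_+}\lambda^{\frac1p}\|\bb_{j,n}\|_p\le\lambda JA\,2^{-i\sigma_n}.
\end{equation}
The last step uses \eqref{eq:decay} and $d(\frac12-\frac1p)_+\le\sigma_n$.

Fix a real number $K\ge1$ and put $\theta=\lambda JAK^{-s_n/d}$. Starting from $n$, split a node $m$ into its children whenever $V_{m,2}>\theta$. The process stops by level $J$, where $V_{m,2}=0$.

At most $K$ nodes of each $\mathcal D_i$ are split. This is clear if $2^{id}\le K$. Otherwise, the right side of \eqref{eq:V} is at most $\theta K^{1/p}$, so at most $K$ entries exceed $\theta$ (and none if $p=\infty$). We thus obtain a partition of $\X_n$ into at most $2^dJK$ cubes, each with $V_{m,2}\le\theta$.

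Sum \eqref{eq:cube} with $r=2$ over these cubes. Cauchy--Schwarz gives $\sum_m\sqrt{|T_m|}\lesssim\sqrt{KN}$, so by \eqref{eq:tail},
\[
R(n)\lesssim G\big(BK^{1-\gamma}N^\gamma+AK^{\frac12-\frac{s_n}d}\sqrt N+AN^{1-\frac{s_n}d}\big).
\]
The third term can be dropped. If $K\le N$, it is at most the second term. If $K>N$, the trivial bound $R(n)\le2GBN$ is already covered by the first term. Finally, choose
\[
K=\max\big\{1,(A/B)^{d/s_n}\big\}\ \text{ if }\gamma=\tfrac12,\qquad
K=\max\big\{1,(A\sqrt N/B)^{2d/(2s_n+d)}\big\}\ \text{ if }\gamma=0.
\]
In both cases the second term is at most the first. We get $R(n)\lesssim GB\sqrt{KN}$ and $R(n)\lesssim GBK$ respectively, which are the claimed bounds.\qed

\section{Discussion of the statements: three examples}\label{app:examples}

These examples are not used in the proofs. In all of them $G=1$, and $\xi_1,\dots,\xi_T$ are independent uniform signs.

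\paragraph{The logarithm at $s=d/2$.}
Let $p>2$ and $T=2^{Ld}$ with $L\ge1$. Draw the $x_t$ independently and uniformly, and let $\ell_t(y)=-\xi_ty$. Every learner has expected loss $0$. On each level $j<L$, select $2^{jd}$ wavelets, as one can in the usual bases, and set $Z_{j,k}=\sum_t\xi_t\psi_{j,k}(x_t)$. Then $\E Z_{j,k}^2=T$ and $\E Z_{j,k}^4\le(3+M^2)T^2$. By H\"older's inequality, $\E|Z_{j,k}|\ge\sqrt{T/(3+M^2)}$.

Give the selected wavelets the coefficients $\beta_{j,k}=L^{-1/q}2^{-jd}\operatorname{sign}Z_{j,k}$, and set all other coefficients to zero. The resulting $f$ has $\|f\|_{B^{d/2}_{pq}}\le1$, and
\[
\E R_T(f)=\sum_{j,k}L^{-1/q}2^{-jd}\,\E|Z_{j,k}|\ge L^{1-1/q}\sqrt{T/(3+M^2)}.
\]

\paragraph{The volume factor in \eqref{eq:localnorm}.}
Take the Haar basis with $d=B=1$, $p=4$, $s=s_n=\frac13$, $T=2^L$ and $J=J_\varepsilon$. Consider a pruning with the leaf $\X_n=[0,2^{-L})$. Condition \eqref{eq:depth} holds there because $J\ge12L$. This leaf contains the supports of $T$ wavelets of level $2L$. Let $f$ be their sum, with the $t$-th scaled to equal $\xi_t$ at a point $x_t$ of its support, and let $\ell_t(y)=|y-\xi_t|$.

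Every learner has $\E R_T(f)\ge T$. This agrees with Theorem~\ref{thm:local}, since $A_n=T^{1/3}$. Without the factor $2^{\lev(n)d/p}=T^{1/4}$, the bound would be of order $T^{3/4}$ up to logarithms, which is false.

\paragraph{The depth condition \eqref{eq:depth}.}
Keep these parameters, but take a leaf $n$ of level $J$. Let $f$ be a Haar wavelet of level $J+1$ supported in $\X_n$, scaled to take the values $\pm1$. Draw the $x_t$ independently and uniformly from its support, and let $\ell_t(y)=|y-f(x_t)|$. All the functions used by the algorithm are constant on this support, so $\hat y_t$ is independent of $f(x_t)$ and $\E R_T(f)\ge T$. But $A_n=2^\sigma$, so without \eqref{eq:depth} the bound would be of order $T^{2/3}$ up to logarithms.

In \cite{LGW}, $s_n$ is the supremum of the admissible local exponents. The last two examples meet that definition once we add to $f$ an arbitrarily small function whose smoothness on $\X_n$ is exactly $s$.

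\end{document}
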